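\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}
\newcommand{\ep}{\varepsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{Power-saving asymptotics for the smallest invariant factor of the multiplicative group}
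\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1(n)$ be the smallest invariant factor of $(\Z/n\Z)^\times$. Chang and Martin counted the integers $n\le x$ with $\lambda_1(n)\ne2$ to within $O(x/(\log x)^{3/4})$. We count them to within $O(x^{\theta+\ep})$ whenever $\frac34\le\theta<1$ and Dirichlet $L$-functions have no zeros in $\Re s>\theta$; the recent quasi-Riemann hypothesis theorem allows $\theta=\frac78$. For noncyclic groups, the same bound holds for the sum over all $q\ge4$ of the absolute errors in counting $\lambda_1(n)=q$. We show that this last statement is equivalent to the zero-free half-plane, and that an exponent below $\frac34$ would imply equidistribution of primes beyond the square-root barrier. We also obtain an asymptotic formula for each even $q$ up to a power of~$x$ and, from classical results alone, asymptotic expansions to every order.
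\end{abstract}

\maketitle

\section{Introduction}

For $n\ge3$, the multiplicative group $M_n=(\Z/n\Z)^\times$ is, in just one way, a product of nontrivial cyclic groups whose orders form a chain under divisibility. The last of these orders is Carmichael's function. The first, written $\lambda_1(n)$, is always even, and Chang and Martin~\cite{CM} measured how rarely it exceeds~$2$.

\begin{definition}
Let $T(x)$ count the integers $n\le x$ with $\lambda_1(n)\ne2$, and let $E_q(x)$ count those with $\lambda_1(n)=q$. Throughout the paper, including in sums, $q$ denotes an even integer with $q\ge4$.
\end{definition}

In \cite[Theorems~1.2 and~1.4]{CM} it is proved, with explicit constants $H_q>0$, that
\begin{align}
T(x)&=(H_4+H_6)\frac x{(\log x)^{1/2}}+O\bigg(\frac x{(\log x)^{3/4}}\bigg), \label{CM T}\\
E_q(x)&=\frac{H_qx}{(\log x)^{1-1/\phi(q)}}+O_q\bigg(\frac{x(\log\log x)^2}{(\log x)^{1-1/(2\phi(q))}}\bigg). \label{CM E}
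\end{align}
The strongest later results that we know of are due to Singha Roy \cite[Theorems~1.5 and~1.6]{SR}. He gives an asymptotic series for the number of $n\le x$ with $q\mid\lambda_1(n)$, uniformly for $q\le(\log x)^K$, and for $q\le\exp(c\sqrt{\log x})$ in the absence of Siegel zeros. He also refines~\eqref{CM E} uniformly for $q\le(\log x)^K$, with an error term that includes
\[
\frac{x(\log\log x\cdot\log\log\log x)^2}{q^2(\log x)^{1-1/(2\phi(q))}}.
\]
For fixed $q$, all these error terms for $T(x)$ and $E_q(x)$ exceed $x/\log x$. This is a natural threshold: the exponents $1-1/\phi(q)$ accumulate at~$1$, so one cannot pass it by taking finitely many moduli into account. Our main terms involve all moduli at once.

\begin{notation}\label{main notation}
Write $s=\sigma+i\tau$. Put $h(s)=(1+2^{-s})/s$ and $L_q(s)=\prod_{\chi\md q}L(s,\chi)$. With $\ord_q(p)$ denoting the multiplicative order, put
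\[
B_q(s)=\prod_{\substack{p^r\|q,\ p>2\\ q/p^r\mid p-1}}\bigg(1+\frac1{p^{rs}(p^s-1)}\bigg)\prod_{\substack{p\nmid q\\p\not\equiv1\md q}}\bigg(1-\frac1{p^{s\ord_q(p)}}\bigg)^{1/\ord_q(p)}\qquad(\sigma>\tfrac12).
\]
For $\frac23\le\sigma<1$ define
\begin{gather*}
V_q(\sigma)=\frac{\sin(\pi/\phi(q))}\pi\,h(\sigma)B_q(\sigma)|L_q(\sigma)|^{1/\phi(q)},\\
W=-\sum_{m=2}^\infty\mu(m)V_{2m},\qquad W_q=\sum_{m=1}^\infty\mu(m)V_{mq}.
\end{gather*}
Both series converge in $L^1[\frac23,1]$, by Lemma~\ref{W lemma} below. Finally, let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions.
\end{notation}

Our main result is the following.

\begin{theorem}\label{T theorem}
Fix $\theta$ with $\max\{\Theta,\frac34\}\le\theta<1$, and fix $\ep>0$. For $x\ge4$,
\[
T(x)=\int_\theta^1W(\sigma)x^\sigma\,d\sigma+O(x^{\theta+\ep}).
\]
\end{theorem}

The quasi-Riemann hypothesis theorem in the recent preprint \cite[Theorem~1.1]{OAI} states that no Dirichlet $L$-function vanishes in $\sigma>\frac78$. With this input,
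\[
T(x)=\int_{7/8}^1W(\sigma)x^\sigma\,d\sigma+O(x^{7/8+\ep}).
\]
The generalized Riemann hypothesis (GRH) allows $\theta=\frac34$. A proof of GRH has been announced by Liu~\cite{Liu}; we have not checked it, and we treat GRH as a hypothesis. Neither preprint enters our proofs, which are written in terms of~$\Theta$.

The classical zero-free region and Siegel's theorem already suffice to save any power of $\log x$. Define constants $H_{q,j}$ by the Taylor expansion
\begin{equation}\label{Hqj def}
h(s)B_q(s)\big((s-1)L_q(s)\big)^{1/\phi(q)}=\sum_{j=0}^\infty\Gamma\bigg(\frac1{\phi(q)}-j\bigg)H_{q,j}(s-1)^j,
\end{equation}
the root being positive at $s=1$. Then $H_{q,0}$ is the constant $H_q$ of~\cite{CM}.

\begin{theorem}\label{expansion theorem}
Fix an integer $N\ge1$. For $x\ge4$, and uniformly in~$q$,
\begin{align}
T(x)&=-\sum_{j=0}^{N-1}\sum_{m=2}^\infty\frac{\mu(m)H_{2m,j}\,x}{(\log x)^{j+1-1/\phi(2m)}}+O_N\bigg(\frac x{(\log x)^{N+1/2}}\bigg),\label{T expansion}\\
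E_q(x)&=\sum_{j=0}^{N-1}\sum_{m=1}^\infty\frac{\mu(m)H_{mq,j}\,x}{(\log x)^{j+1-1/\phi(mq)}}+O_N\bigg(\frac x{(\log x)^{N+1/2}}\bigg),\label{E expansion}
\end{align}
and all the series over $m$ converge. In particular,
\begin{equation}\label{second term}
T(x)=\frac{(H_4+H_6)x}{(\log x)^{1/2}}+\frac{(H_{10}-H_{12})x}{(\log x)^{3/4}}+O\bigg(\frac x{(\log x)^{5/6}}\bigg).
\end{equation}
\end{theorem}

\noindent Numerically $H_{10}\approx0.31$ and $H_{12}\approx0.28$, so the error term in~\eqref{CM T} cannot be reduced without changing the main term.

We can also save a power of $x$ for all values of $\lambda_1(n)$ simultaneously. Here the cyclic groups have to be set aside, because each prime $p$ produces its own value $\lambda_1(p)=p-1$.

\begin{definition}
Let $\tE_q(x)$ count the integers $n\le x$ such that $\lambda_1(n)=q$ and $M_n$ is not cyclic. (We will see that $0\le E_q(x)-\tE_q(x)\le4$.)
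\end{definition}

Let $N_q(b,U)$ be the number of zeros $\rho=\beta+i\gamma$ of $L_q(s)$, with multiplicity, such that $\beta\ge b$ and $|\gamma|\le U$. We fix a number $A\in[2,\frac{12}5]$ for which
\begin{equation}\label{A def}
N_q(b,U)\ll_\ep(qU)^{A(1-b)+\ep}\qquad(\tfrac12\le b\le1,\ U\ge1).
\end{equation}
Huxley~\cite{Hux} showed that $A=\frac{12}5$ is admissible, Chen, Gupta, and Li~\cite{CGL} obtained $A=\frac73$, and GRH gives $A=2$.

\begin{theorem}\label{E theorem}
Fix $\theta$ with $\max\{\Theta,\frac34\}\le\theta<1$, and fix $\ep>0$. For $x\ge4$ and $Q\ge4$,
\begin{equation}\label{E average}
\sum_{q\ge Q}\bigg|\tE_q(x)-\int_\theta^1W_q(\sigma)x^\sigma\,d\sigma\bigg|\ll x^{\theta+\ep}Q^{3-4\theta}.
\end{equation}
If also $\theta\ge1-1/(2A)$, then uniformly for all~$q$,
\begin{equation}\label{E individual}
\tE_q(x)=\int_\theta^1W_q(\sigma)x^\sigma\,d\sigma+O\big(x^{\theta+\ep}q^{2A(1-\theta)-2}\big).
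\end{equation}
\end{theorem}

\begin{corollary}\label{range corollary}
Fix $\theta$ with $\max\{\Theta,1-1/(2A)\}\le\theta<1$. For every $\eta>0$ there is a $\delta>0$ such that, for large $x$ and uniformly for $q\le x^{1/(2A)-\eta}$,
\[
E_q(x)=\big(1+O(x^{-\delta})\big)\int_\theta^1W_q(\sigma)x^\sigma\,d\sigma.
\]
\end{corollary}

For example, \cite{OAI} and~\cite{CGL} give the error term $O(x^{7/8+\ep}q^{-17/12})$ in~\eqref{E individual} and the range $q\le x^{3/14-\eta}$ in the corollary. Under GRH these become $O(x^{3/4+\ep}/q)$ and $q\le x^{1/4-\eta}$.

Our last theorem accounts for both of the restrictions $\theta\ge\Theta$ and $\theta\ge\frac34$.

\begin{theorem}\label{converse theorem}
Let $\frac23\le\theta<1$, and suppose that for every $\ep>0$,
\begin{equation}\label{converse hypothesis}
\sum_q\bigg|\tE_q(x)-\int_\theta^1W_q(\sigma)x^\sigma\,d\sigma\bigg|\ll_\ep x^{\theta+\ep}\qquad(x\ge4).
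\end{equation}
Then $\Theta\le\theta$. Moreover, for every $\lambda<2-2\theta$ there is a $\delta>0$ such that
\begin{equation}\label{level}
\sum_{k\le y^\lambda}\bigg|\pi(y;k,1)-\frac{\li(y)}{\phi(k)}\bigg|\ll y^{1-\delta}\qquad(y\ge4).
\end{equation}
\end{theorem}

Thus, for $\frac34\le\theta<1$, the estimate~\eqref{converse hypothesis} holds \emph{if and only if} no Dirichlet $L$-function vanishes in $\sigma>\theta$. For $\theta<\frac34$ it would give~\eqref{level} with some $\lambda>\frac12$, which to our knowledge is open even under GRH. We leave undecided whether the true error is $O(x^{1/2+\ep})$. Note also that the converse concerns the sum over~$q$; we claim no converse for $T(x)$ alone.

Several ingredients come from earlier work. The description of $\lambda_1(n)$ by congruences, and the passage from $q\mid\lambda_1(n)$ to $\lambda_1(n)=q$ by M\"obius inversion, are from~\cite{CM}. A separate term for the primes and their doubles appears in~\cite{SR}, as does the use of smoothed sums over zeros to control products of $L$-functions. For a single Euler product, it is a familiar device to leave the main term as an integral along the branch cut; see \cite[Theorem~B.1]{GR} and \cite[Theorem~2.1]{DDNS} for sums of two squares.

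The main difficulty is the summation over~$q$. An error of $x^{\Theta+\ep}$ for each small modulus, together with the trivial bound $x^{1+\ep}/q^2$ for each large one, leads only to the exponent $(1+\Theta)/2$. We use instead the fact that the Dirichlet series of the noncyclic groups with $q\mid\lambda_1(n)$ is close to a multiple of $e^{Z}-1-Z$, where $Z=(\log L_q)/\phi(q)$. The error is therefore governed by the \emph{square} of $Z$, whose mean value over $q$ and $\tau$ can be bounded by combining a zero-density estimate for one modulus with a zero-density estimate for all moduli.

Section~\ref{zeros sec} collects the facts we need about zeros, and Section~\ref{mean square sec} proves the mean square bound. In Section~\ref{Euler sec} we study the relevant Euler product and its jump across the real axis. We count the noncyclic groups with $q\mid\lambda_1(n)$ in Section~\ref{D sec}, and deduce the results on $E_q(x)$ in Section~\ref{E sec} and those on $T(x)$ in Section~\ref{T sec}. The appendix contains the proof of Theorem~\ref{converse theorem}.

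\section{Zeros of Dirichlet $L$-functions}\label{zeros sec}

We abbreviate $z=1/\phi(q)$, so that $z\le\frac12$ and $z\ll q^{-1+\ep}$. The small number $\ep>0$ may change from line to line. Implied constants may depend on $\ep$ and on parameters described as fixed, but not on~$q$. Sums over $\rho=\beta+i\gamma$ run over all zeros of $L_q(s)$, trivial or not, with multiplicity.

Each $L(s,\chi)$ with $\chi\md q$ has $O(\log(q(|\tau|+2)))$ zeros with $\beta\ge0$ and $|\gamma-\tau|\le1$; this is \cite[Theorem~10.17]{MV}, together with the $O(\log q)$ zeros coming from missing Euler factors. Its other zeros are simple and lie at negative integers. Hence
\begin{equation}\label{local count}
z\sum_\rho\frac1{1+|\rho-s|^2}\ll\log(q(|\tau|+2))\qquad(\sigma\ge\tfrac12).
\end{equation}
For $\frac12\le b\le1$, put
\[
a=a(b)=\frac{3(1-b)}{2-b}\in[0,1].
\]
Montgomery \cite[Theorems~12.1 and~12.2]{Mon} proved that $N_q(b,U)\ll(qU)^{a+\ep}$, and that the primitive characters of conductor at most $R$ have altogether $O((R^2U)^{a+\ep})$ zeros with $\beta\ge b$ and $|\gamma|\le U$. A primitive character of conductor $r$ induces at most $2Q/r$ characters with modulus below~$2Q$. Summing over dyadic ranges of $r$ gives
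\begin{equation}\label{average density}
\sum_{q<2Q}N_q(b,U)\ll(QU)^\ep(Q+Q^{2a})U^a.
\end{equation}

\begin{lemma}\label{N lemma}
Let $\cN_q(b,\tau)=\sum_{\beta\ge b}(1+(\gamma-\tau)^2)^{-1}$. For $\frac12\le b\le1$, $U\ge1$, and $Q\ge4$,
\begin{align*}
\max_{|\tau|\le U}\cN_q(b,\tau)&\ll(qU)^\ep\min\big\{q,\ (qU)^a,\ (qU)^{A(1-b)}\big\},\\
\int_{-U}^U\cN_q(b,\tau)\,d\tau&\ll(qU)^{A(1-b)+\ep},\\
\sum_{q<2Q}\int_{-U}^U\cN_q(b,\tau)\,d\tau&\ll(QU)^\ep(Q+Q^{2a})U^a.
\end{align*}
\end{lemma}

\begin{proof}
The first entry of the minimum comes from~\eqref{local count}. A zero with $|\gamma|\le2U$ contributes $O(1)$ both to the maximum and to the integral, and a zero with $2^{j-1}U<|\gamma|\le2^jU$, where $j\ge2$, contributes $O(4^{-j})$. Both quantities are therefore $\ll\sum_{j\ge1}4^{-j}N_q(b,2^jU)$. Now insert the density estimates above and~\eqref{A def}; the sums over $j$ converge because $a\le1$ and $A(1-b)\le\frac65$.
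\end{proof}

Let $\cD_q$ be the half-plane $\sigma>\frac12$, cut along the horizontal rays that run leftward from $1$ and from each zero of~$L_q$. The function defined for $\sigma>1$ by
\[
Z_q(s)=z\log L_q(s)=\sum_{\substack{n>1\\n\equiv1\md q}}\frac{\Lambda(n)}{n^s\log n}
\]
continues analytically to~$\cD_q$. The next lemma is an integrated form of Selberg's weighted explicit formula (compare \cite[Section~13.2]{MV}).

\begin{lemma}\label{explicit lemma}
Let $Y\ge2$. There are numbers $c_n\in[0,1]$, depending only on $n$ and~$Y$, such that for $s\in\cD_q$,
\[
Z_q(s)=\sum_{\substack{q<n\le eY\\n\equiv1\md q}}\frac{c_n}{n^s}+O\bigg(zY^{1-\sigma}\Psi(1-s)+z\sum_\rho Y^{\beta-\sigma}\Psi(\rho-s)\bigg),
\]
where $\Psi(w)=(1+|w|^2)^{-1}+\log^+(1/|w|)$ and the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $K(w)=(e^w-1)/w^2$, whose only pole is a simple one at $0$ with residue~$1$. The function
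\[
v(y)=\frac1{2\pi i}\int_{(2)}y^wK(w)\,dw=\log^+(ey)-\log^+y
\]
takes values in $[0,1]$ and vanishes for $y\le1/e$. We integrate $-z(L_q'/L_q)(s+w)Y^wK(w)$ along $\Re w=2$ and move the contour to the left in the usual way, obtaining
\[
-Z_q'(s)=\sum_{n\equiv1\md q}\frac{\Lambda(n)v(Y/n)}{n^s}-zY^{1-s}K(1-s)+z\sum_\rho Y^{\rho-s}K(\rho-s).
\]
For $w\notin[0,\infty)$, put $J(w)=\int_{-\infty}^0Y^{w+u}K(w+u)\,du$. Integration along the horizontal ray to the right of $s$ shows that $Z_q(s)$ equals the stated Dirichlet polynomial, with $c_n=\Lambda(n)v(Y/n)/\log n$, plus $-zJ(1-s)+z\sum_\rho J(\rho-s)$.

It remains to check that $J(w)\ll Y^{\Re w}\Psi(w)$ when $\Re w\le1$. In this half-plane $K(w)\ll\min\{|w|^{-1},|w|^{-2}\}$. If $|\Im w|\ge1$ or $\Re w\le-1$, then $|w+u|\gg1+|w|$ for all $u\le0$, and the bound follows. Otherwise, integrate $J'(w)=Y^wK(w)$ vertically, away from the real axis, until the imaginary part is~$\pm1$. This integral is $\ll Y^{\Re w}(1+\log^+(1/|w|))$, as required.
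\end{proof}

Away from the zeros, the last sum in the lemma is controlled by
\[
S_q(s)=z\sum_\rho\frac{Y^{\beta-\sigma}}{1+|\rho-s|^2}.
\]
Writing $Y^\beta=Y^{1/2}+\log Y\int_{1/2}^\beta Y^b\,db$ when $\beta>\frac12$, and using~\eqref{local count}, we find that
\begin{equation}\label{S bound}
S_q(s)\ll Y^{1/2-\sigma}\log(q(|\tau|+2))+z\log Y\int_{1/2}^\Theta Y^{b-\sigma}\cN_q(b,\tau)\,db.
\end{equation}
In particular, by Lemma~\ref{N lemma} and the inequality $A\ge2$,
\begin{equation}\label{S small}
S_q(s)\ll q^{A(1-\sigma)-1+\ep}\qquad\text{when }Y=q^A,\ \sigma\ge\tfrac12,\ |\tau|\le1.
\end{equation}

We also record a form of Littlewood's bound. Fix $\kappa$ with $\Theta<\kappa<1$. If $s\in\cD_q$ satisfies $\sigma\ge\kappa$ and $|s-1|\ge1-\kappa$, then Lemma~\ref{explicit lemma} and~\eqref{local count} give $Z_q(s)\ll Y+Y^{\Theta-\kappa}\log(q(|\tau|+2))$. Taking $Y$ to be a large constant, we obtain for such~$s$
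\begin{equation}\label{Littlewood}
|Z_q(s)|\le\ep\log(q(|\tau|+2))+O(1).
\end{equation}

\section{The mean square of $Z_q(s)$}\label{mean square sec}

The exponent $\frac34$ in our theorems comes from the following estimate.

\begin{proposition}\label{mean square prop}
Fix $\kappa$ with $\max\{\Theta,\frac34\}<\kappa<1$. For $Q\ge4$ and $U\ge1$,
\begin{equation}\label{ms average}
\sum_{Q\le q<2Q}\int_{-U}^U|Z_q(\kappa+i\tau)|^2\,d\tau\ll U^{1+\ep}Q^{3-4\kappa+\ep}.
\end{equation}
If also $2A(1-\kappa)\le1$, then
\begin{equation}\label{ms individual}
\int_{-U}^U|Z_q(\kappa+i\tau)|^2\,d\tau\ll U^{1+\ep}q^{2A(1-\kappa)-2+\ep}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{explicit lemma} with a parameter $Y$ satisfying $(qU)^2\le Y\le(qU)^3$. In the Dirichlet polynomial, the frequency $\log n$ is at distance at least $q/(2n)$ from all the others. By the mean value theorem of Montgomery and Vaughan \cite[Corollary~2]{MVH}, the integral over $[-U,U]$ of the square of its absolute value is
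\[
\ll\sum_{\substack{q<n\le eY\\n\equiv1\md q}}\frac{U+n/q}{n^{2\kappa}}\ll Uq^{-2\kappa}+\frac{Y^{2-2\kappa}}{q^2}.
\]
The line $\sigma=\kappa$ stays a fixed distance from the pole and from all zeros. On it, the error term of Lemma~\ref{explicit lemma} is therefore $\ll zY^{1-\kappa}/(1+\tau^2)+S_q(s)$. We insert~\eqref{S bound}, apply the Cauchy--Schwarz inequality in~$b$, and note that $UY^{1-2\kappa}\le Y^{2-2\kappa}/q^2$. The result is
\begin{multline}\label{ms common}
\int_{-U}^U|Z_q(\kappa+i\tau)|^2\,d\tau\\
\ll(qU)^\ep\bigg(Uq^{-2\kappa}+\frac{Y^{2-2\kappa}}{q^2}+\frac1{q^2}\int_{1/2}^\Theta Y^{2b-2\kappa}\int_{-U}^U\cN_q(b,\tau)^2\,d\tau\,db\bigg).
\end{multline}

For~\eqref{ms individual}, take $Y=(qU)^A$. By Lemma~\ref{N lemma} the innermost integral is $\ll(qU)^\ep Y^{2-2b}$. Since $Y^{2-2\kappa}\le Uq^{2A(1-\kappa)}$, the estimate follows.

For~\eqref{ms average}, take $Y=(2QU)^2$ and sum~\eqref{ms common} over~$q$. Apart from the factor $(QU)^\ep$, the first two terms contribute $\ll UQ^{1-2\kappa}+U(QU)^{3-4\kappa}\ll UQ^{3-4\kappa}$. In the third term we bound one factor $\cN_q$ by its maximum and the other on average. By Lemma~\ref{N lemma}, it suffices to show for $\frac12\le b\le\Theta$ that
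\[
X=Q^{-2}(QU)^{4b-4\kappa}\min\{Q,(QU)^a\}\,(Q+Q^{2a})U^a
\]
is $O(UQ^{3-4\kappa})$. If $a\le\frac12$, then
\[
X\ll Q^{a-1+4b-4\kappa}U^{2a+4b-4\kappa}\le UQ^{3-4\kappa},
\]
because $a\le4(1-b)$ and $b<\kappa$. If $\frac12\le a\le1$, we bound the minimum by the weighted geometric mean $Q^{1-a}(QU)^{a^2}$, which gives
\[
X\ll U(QU)^{a^2+a-1+4b-4\kappa}.
\]
Now $1-b=a/(3-a)$, and so
\[
4(1-b)-a^2-a=\frac{a(1-a)^2}{3-a}\ge0.
\]
Hence $X\ll U(QU)^{3-4\kappa}\le UQ^{3-4\kappa}$ in this case too.
\end{proof}

\section{An Euler product and its jump, uniformly in $q$}\label{Euler sec}

\begin{notation}
For an odd prime $p$, let $u_p(s)$ be the sum of $p^{-ks}$ over those $k\ge1$ with $q\mid\phi(p^k)$. For $\sigma>1$ define
\[
F_q(s)=\prod_{p>2}(1+u_p(s)),\qquad P_q(s)=\sum_{p>2}u_p(s),\qquad\Pi_q(s)=\sum_{p\equiv1\md q}p^{-s},
\]
and put $\ell_q=\log F_q$ and $R_q=F_q-1-P_q$. For $\frac23\le\sigma<1$, put
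\[
f_q(\sigma)=B_q(\sigma)|L_q(\sigma)|^z,\qquad w_q(\sigma)=V_q(\sigma)-zh(\sigma)=h(\sigma)\bigg(\frac{\sin\pi z}\pi f_q(\sigma)-z\bigg).
\]
Finally, write $\|w_q\|_\alpha=\int_\alpha^1|w_q(\sigma)|\,d\sigma$ and $I_q(x;\alpha)=\int_\alpha^1w_q(\sigma)x^\sigma\,d\sigma$.
\end{notation}

\begin{lemma}\label{Euler lemma}
We have $F_q=B_qe^{Z_q}$. The difference of any two of $\ell_q$, $P_q$, $\Pi_q$, and $Z_q$ is analytic for $\sigma>\frac12$ and real on the real axis. For fixed $\frac12<\alpha<1$ and all $\sigma\ge\alpha$,
\begin{equation}\label{differences}
\ell_q-P_q\ll q^{-2\alpha},\qquad P_q-\Pi_q\ll q^{-\alpha},\qquad Z_q-\Pi_q\ll q^{1-2\alpha}.
\end{equation}
Consequently $\log B_q\ll q^{1-2\alpha}$ there, and if also $s\in\cD_q$ then
\begin{equation}\label{R bound}
R_q=e^{\ell_q}-1-\ell_q+O(q^{-2\alpha})\ll e^{|Z_q|}\big(|Z_q|^2+q^{2-4\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
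If $p\nmid q$, then $u_p=1/(p^s-1)$ when $p\equiv1\md q$, and $u_p=0$ otherwise. If $p^r\|q$ with $r\ge1$, then $u_p=0$ unless $q/p^r\mid p-1$. In that case $p$ is the largest prime factor of~$q$, we have $p^{r+1}>q$, and $u_p=p^{-rs}/(p^s-1)$. The identity $F_q=B_qe^{Z_q}$ now follows from
\[
e^{Z_q(s)}=\prod_{p\nmid q}\big(1-p^{-s\ord_q(p)}\big)^{-1/\ord_q(p)}.
\]
These formulas show that $|u_p|\le1/(\sqrt5-1)<1$ for $\sigma\ge\frac12$. Thus $\ell_q-P_q\ll\sum_p|u_p|^2\ll q^{-2\alpha}$, and likewise $P_q-\Pi_q\ll q^{-\alpha}$. The series $Z_q-\Pi_q$ has coefficients in $[0,1]$, supported on the proper prime powers that are $1\md q$. There are $O(\min\{y/q,\sqrt y\})$ of these up to~$y$, so partial summation gives the last bound in~\eqref{differences}. All three differences are given by series that converge absolutely and locally uniformly for $\sigma>\frac12$. Finally, \eqref{R bound} follows from $|e^w-1-w|\le|w|^2e^{|w|}$.
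\end{proof}

\begin{lemma}\label{contour lemma}
Let $\frac23\le\kappa<1<c$, and suppose that $L_q(s)\ne0$ for $\sigma\ge\kappa$ and $|\tau|\le U$. Let $\cC$ be the polygonal path through $c-iU$, $\kappa-iU$, $\kappa+iU$, $c+iU$. Then
\[
\frac1{2\pi i}\int_{c-iU}^{c+iU}h(s)R_q(s)x^s\,ds=I_q(x;\kappa)+\frac1{2\pi i}\int_\cC h(s)R_q(s)x^s\,ds.
\]
For $k=1,2$, the same holds with $\Pi_q(s)/s^k$ in place of $h(s)R_q(s)$ and $z\int_\kappa^1x^\sigma\sigma^{-k}\,d\sigma$ in place of $I_q(x;\kappa)$.
\end{lemma}

\begin{proof}
Deform the segment into $\cC$ together with a loop around $[\kappa,1]$. For each $q$ the integrands are $O_q(|s-1|^{-1/2})$ near~$1$, so the loop can be collapsed onto the two edges of the cut. The function $Z_q(s)+z\log(s-1)$ is analytic and real on $[\kappa,1]$. By Lemma~\ref{Euler lemma}, each of $\ell_q$, $P_q$, and $\Pi_q$ therefore has imaginary part $\pm\pi z$ at $\sigma\mp i0$, and $F_q(\sigma\mp i0)=f_q(\sigma)e^{\pm i\pi z}$. Thus
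\[
\frac{R_q(\sigma-i0)-R_q(\sigma+i0)}{2\pi i}=\frac{\sin\pi z}\pi f_q(\sigma)-z,
\]
while the corresponding jump of $\Pi_q$ is~$z$.
\end{proof}

The remaining results of this section make no assumption about~$\Theta$.

\begin{lemma}\label{w lemma}
For fixed $\frac23\le\alpha<1$, we have $\|w_q\|_\alpha\ll q^{A(1-\alpha)-2+\ep}$. In particular, $\|w_q\|_{2/3}\ll q^{-7/6}$ and $\|w_q\|_{3/4}\ll q^{-4/3}$.
\end{lemma}

\begin{proof}
Let $\alpha\le\sigma<1$. For $\chi\ne\chi_0$, the P\'olya--Vinogradov inequality gives $L(\sigma,\chi)=\sum_{n<q}\chi(n)n^{-\sigma}+O(1)$, so that $\sum_{\chi\ne\chi_0}|L(\sigma,\chi)|^2\ll\phi(q)$ by orthogonality. The inequality of the arithmetic and geometric means then yields $\prod_{\chi\ne\chi_0}|L(\sigma,\chi)|^z\ll1$. Since $L(\sigma,\chi_0)\ll1/(1-\sigma)$ and $B_q(\sigma)\ll1$, we get $f_q(\sigma)\ll(1-\sigma)^{-1/2}$. As $|f-1|\le\max\{1,f\}|\log f|$ for $f>0$, it follows that
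\[
w_q(\sigma)\ll z^3+\frac z{(1-\sigma)^{1/2}}\Big(z\big|\log|L_q(\sigma)|\big|+q^{1-2\alpha}\Big)
\]
whenever $L_q(\sigma)\ne0$. We estimate $z\log|L_q(\sigma)|=\Re Z_q(\sigma+i0)$ by Lemma~\ref{explicit lemma} with $Y=q^A$. The Dirichlet polynomial is $O(Y^{1-\alpha}/q)$. Moreover, uniformly for all complex~$w$,
\[
\int_\alpha^1\frac{\Psi(w-\sigma)}{(1-\sigma)^{1/2}}\,d\sigma\ll\frac1{1+|w-\alpha|^2};
\]
for bounded $w$ this follows from H\"older's inequality with exponents $3$ and~$\frac32$. Therefore
\[
\|w_q\|_\alpha\ll z^3+z\big(zY^{1-\alpha}+S_q(\alpha)+q^{1-2\alpha}\big),
\]
and~\eqref{S small} completes the proof.
\end{proof}

\begin{lemma}\label{W lemma}
For every even $k\ge2$, we have $\sum_{m\ge1}\mu(m)/\phi(mk)=0$. The series defining $W$ and $W_q$ converge in $L^1[\frac23,1]$, and
\[
W=h-\sum_{m\ge2}\mu(m)w_{2m},\qquad W_q=\sum_{m\ge1}\mu(m)w_{mq},
\]
where these last two series converge absolutely in that space.
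\end{lemma}

\begin{proof}
The function $\mu(m)\phi(k)/\phi(mk)$ is multiplicative and supported on squarefree~$m$, and it equals $-1/p+O(p^{-2})$ at a prime~$p$. It is therefore the Dirichlet convolution of $\mu(m)/m$ with an absolutely summable function. The first assertion follows from $\sum\mu(m)/m=0$ by dominated convergence. In particular $\sum_{m\ge2}\mu(m)/\phi(2m)=-1$. The rest follows from Lemma~\ref{w lemma}, since $V_q=w_q+h/\phi(q)$.
\end{proof}

Next we expand $I_q$ in powers of $\log x$. Put $h_j=(-1)^jh^{(j)}(1)$ and
\begin{equation}\label{X def}
X_{q,N}(x)=\sum_{j=0}^{N-1}\frac x{(\log x)^{j+1}}\big(H_{q,j}(\log x)^z-zh_j\big).
\end{equation}

\begin{proposition}\label{Taylor prop}
Fix $N\ge1$. We have $H_{q,j}=zh_j+O(q^{-5/4})$ for $0\le j<N$, and for $x\ge4$,
\[
I_q(x;\tfrac34)=X_{q,N}(x)+O\bigg(\frac x{q^{5/4}(\log x)^{N+1/2}}\bigg).
\]
\end{proposition}

\begin{proof}
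By the classical zero-free region and Siegel's theorem \cite[Chapter~11]{MV}, there is a constant $0<c\le\frac1{100}$, depending only on~$N$, such that $L_q$ has no zeros in the disk $|s-1|\le3r$, where $r=cq^{-1/(100(N+1))}$. The function $g_q(s)=B_q(s)((s-1)L_q(s))^z$ is analytic and nonzero in that disk. On the circle $|s-1|=2r$, Lemma~\ref{explicit lemma} with $Y=q^A$ and~\eqref{S small} give $Z_q(s)\ll q^{2rA-1+\ep}\ll q^{-2/3}$. The quantities $z\log(s-1)$ and $\log B_q(s)$ are also $O(q^{-2/3})$ there. By the maximum principle,
\begin{equation}\label{g bound}
g_q(s)=1+O(q^{-2/3})\qquad(|s-1|\le2r).
\end{equation}
The reflection formula gives
\begin{equation}\label{reflection}
\frac1{\Gamma(z-j)}=(-1)^j\frac{\sin\pi z}\pi\Gamma(j+1-z)=(-1)^jj!\,z+O(z^2),
\end{equation}
so the estimate for $H_{q,j}$ follows from~\eqref{Hqj def}, \eqref{g bound}, and Cauchy's inequalities.

For $0<v\le r$ we have
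\[
w_q(1-v)=\frac{\sin\pi z}\pi v^{-z}\cdot\big[h(1-v)(g_q(1-v)-1)\big]+\bigg(\frac{\sin\pi z}\pi v^{-z}-z\bigg)\cdot\big[h(1-v)\big].
\]
Define $w_q^*(v)$, for all $v>0$, by replacing the two functions in square brackets with their Taylor polynomials of degree $N-1$ at $v=0$. We have $|v^{-z}-1|\ll z(v^{-1/2}+v)$ for all $v>0$: use convexity in $z$ when $v\le1$, and $1-v^{-z}\le z\log v$ when $v\ge1$. The factor multiplying $[h(1-v)]$ is therefore $O(z^2(v^{-1/2}+v))$. By~\eqref{g bound} and Cauchy's inequalities, both $w_q(1-v)-w_q^*(v)$ for $v\le r$, and $w_q^*(v)$ for $v>r$, are
\[
\ll q^{-3/2}(v/r)^N(v^{-1/2}+v).
\]
Also $\int_r^{1/4}|w_q(1-v)|x^{-v}\,dv\le x^{-r}\|w_q\|_{3/4}\ll q^{-4/3}(r\log x)^{-N-1}$. Hence
\[
I_q(x;\tfrac34)=\int_0^\infty w_q^*(v)x^{1-v}\,dv+O\bigg(\frac x{q^{5/4}(\log x)^{N+1/2}}\bigg).
\]
By~\eqref{Hqj def} and the first equality in~\eqref{reflection}, this integral equals $X_{q,N}(x)$.
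\end{proof}

\section{Counting noncyclic $M_n$ with $q\mid\lambda_1(n)$}\label{D sec}

We recall the description of $\lambda_1(n)$ from \cite[Lemma~5.1 and the proof of Proposition~5.3]{CM}. If $4\mid n$, then $\lambda_1(n)=2$. If $n\ge3$ and $4\nmid n$, then
\begin{equation}\label{gcd}
\lambda_1(n)=\gcd\{\phi(p^k)\colon p^k\|n,\ p>2\},
\end{equation}
and $M_n$ is noncyclic exactly when $n$ has at least two distinct odd prime factors.

\begin{definition}
Let $\tD_q(x)$ count the integers $n\le x$ such that $q\mid\lambda_1(n)$ and $M_n$ is not cyclic. Given $\theta$, put $\Delta_q(x)=\tD_q(x)-I_q(x;\theta)$.
\end{definition}

By~\eqref{gcd}, the integers counted by $\tD_q$ have Dirichlet series $(1+2^{-s})R_q(s)=sh(s)R_q(s)$. Each of them is divisible by two coprime odd prime powers $p^k$ with $q\mid\phi(p^k)$. It follows that $\tD_q(x)=0$ for $q>x$, and that
\begin{equation}\label{D trivial}
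\tD_q(x)\le x\bigg(\sum_{\substack{p^k\le x,\ p>2\\q\mid\phi(p^k)}}\frac1{p^k}\bigg)^2\ll\frac{x(\log x)^2}{q^2}.
\end{equation}

\begin{proposition}\label{D prop}
Fix $\theta$ with $\max\{\Theta,\frac34\}\le\theta<1$, and let $d$ denote the divisor function. For $x\ge4$ and $Q\ge4$,
\begin{equation}\label{D average}
\sum_{q\ge Q}d(q)|\Delta_q(x)|\ll x^{\theta+\ep}Q^{3-4\theta}.
\end{equation}
If also $2A(1-\theta)\le1$, then
\begin{equation}\label{D individual}
\sum_{m\ge1}|\Delta_{mq}(x)|\ll x^{\theta+\ep}q^{2A(1-\theta)-2}.
\end{equation}
\end{proposition}

\begin{proof}
If $q>x$, then Lemma~\ref{w lemma} and the inequality $A+1<\frac72$ give
\[
|\Delta_q(x)|\le x\|w_q\|_\theta\le x^\theta q^{1-\theta}\|w_q\|_\theta\ll x^\theta q^{7(1-\theta)/2-2}.
\]
Since $\frac72(1-\theta)<4(1-\theta)\le1$ and $2A\ge4$, the moduli exceeding $x$ contribute an acceptable amount to both sums.

Now let $q\le x$. We may replace $x$ by $\lfloor x\rfloor+\frac12$, which changes $\Delta_q(x)$ by at most $\|w_q\|_\theta\ll q^{2-4\theta}$. Let $\kappa=\theta+\ep<1$ and $U=x^6$. The truncated Perron formula \cite[Section~5.1]{MV} gives
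\[
\tD_q(x)=\frac1{2\pi i}\int_{2-iU}^{2+iU}h(s)R_q(s)x^s\,ds+O(x^{-3}).
\]
Apply Lemma~\ref{contour lemma} with $c=2$. On $\cC$ we have $R_q\ll x^\ep(|Z_q|^2+q^{2-4\kappa})$ and $Z_q\ll\log x$, by~\eqref{Littlewood} and~\eqref{R bound}. In particular the horizontal sides contribute $O(x^{-3})$. Furthermore, $|I_q(x;\kappa)-I_q(x;\theta)|\le x^\kappa\|w_q\|_\theta$. Since $x^{-3}\ll q^{2-4\theta}$, we conclude that
\[
\Delta_q(x)\ll x^{\kappa+\ep}\bigg(q^{2-4\theta}+\int_{-U}^U\frac{|Z_q(\kappa+i\tau)|^2}{1+|\tau|}\,d\tau\bigg).
\]
Splitting the ranges of $q$ and $\tau$ dyadically, and using~\eqref{ms average} and $d(q)\ll x^\ep$, we obtain~\eqref{D average}. If $2A(1-\theta)\le1$, then~\eqref{ms individual} gives instead $\Delta_q(x)\ll x^{\theta+\ep}q^{2A(1-\theta)-2}$ for $q\le x$. The exponent of $q$ here is at most~$-1$, so summing over the multiples of $q$ up to $x$ costs only a factor $O(\log x)$. This proves~\eqref{D individual}.
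\end{proof}

The next result is the counterpart of Proposition~\ref{D prop} that needs no zero-free half-plane.

\begin{proposition}\label{D classical prop}
For fixed $N\ge1$ and all $x\ge4$,
\[
\sum_q|\tD_q(x)-X_{q,N}(x)|\ll\frac x{(\log x)^{N+1/2}}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{Taylor prop}, we may replace $X_{q,N}(x)$ with $I_q(x;\frac34)$, and we may then assume that $x$ is large. Let $Q=(\log x)^{3N+9}$. By~\eqref{D trivial} and Lemma~\ref{w lemma}, the moduli $q>Q$ contribute $O(x(\log x)^2Q^{-1/3})$, which is acceptable.

Let $q\le Q$, and put $U=\exp((\log x)^{1/3})$ and $\eta=(\log x)^{-1/2}$. The classical zero-free region and Siegel's theorem show that $L_q$ has no zeros with $\beta\ge1-2\eta$ and $|\gamma|\le U+1$. We use Perron's formula on the line $c=1+1/\log x$, with truncation error $O(x(\log x)/U)$, followed by Lemma~\ref{contour lemma} with $\kappa=1-\eta$.

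On $\cC$ we have $\sigma\ge1-1/\log(qU)$ and $|s-1|\ge\eta$. Partial summation therefore gives $L(s,\chi)\ll\log x$ for every $\chi\md q$, whence $F_q(s)\ll\log x$. Lemma~\ref{explicit lemma} with $Y=2$ and~\eqref{local count} give $Z_q(s)\ll\log(qU)\log(1/\eta)$, whence $P_q(s)\ll\log x$. The integral over $\cC$ is thus $\ll(x/U+x^{1-\eta})(\log x)^2$. Finally, $I_q(x;\kappa)-I_q(x;\frac34)\ll x^{1-\eta}$ by Lemma~\ref{w lemma}. Hence $\tD_q(x)-I_q(x;\frac34)\ll xU^{-1/2}$, and we can sum this over $q\le Q$.
\end{proof}

\section{Counting $n$ with $\lambda_1(n)=q$}\label{E sec}

If $M_n$ is cyclic and $\lambda_1(n)=q$, then $n=p^k$ or $2p^k$ with $p$ odd and $\phi(p^k)=q$. Either $k=1$ and $p=q+1$, or else $p$ is the largest prime factor of $q$ and $k$ is determined by~$q$. Therefore $0\le E_q(x)-\tE_q(x)\le4$. Also, M\"obius inversion of the finite sum $\tD_q(x)=\sum_m\tE_{mq}(x)$ gives
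\begin{equation}\label{Mobius}
\tE_q(x)=\sum_{m\ge1}\mu(m)\tD_{mq}(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{E theorem}]
By~\eqref{Mobius} and Lemma~\ref{W lemma},
\[
\tE_q(x)-\int_\theta^1W_q(\sigma)x^\sigma\,d\sigma=\sum_{m\ge1}\mu(m)\Delta_{mq}(x).
\]
Thus~\eqref{E individual} follows from~\eqref{D individual}. An integer $k$ has at most $d(k)$ representations as~$mq$, so~\eqref{E average} follows from~\eqref{D average}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{range corollary}]
In this proof $\delta>0$ depends on $\eta$ and $\theta$ and may decrease from line to line. The error term in~\eqref{E individual} is
\[
\ll\frac{x^{1+\ep}}{q^2}\bigg(\frac{q^{2A}}x\bigg)^{1-\theta}\ll\frac{x^{1-\delta}}{q^2},
\]
and this bound also absorbs $E_q(x)-\tE_q(x)$. It is therefore enough to show that $E_q(x)\gg x/(q\log x)^2$.

Let $y=\sqrt x$, fix $\kappa\in(\theta,1)$, and let $k$ be even with $4\le k\le y$. We apply Perron's formula and Lemma~\ref{contour lemma} to $\Pi_k(s)/s$, just as in the proof of Proposition~\ref{D prop}. Using~\eqref{differences}, and then the Cauchy--Schwarz inequality and~\eqref{ms individual}, we get
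\[
\pi(y;k,1)-\frac{\li(y)}{\phi(k)}\ll y^\kappa\int_{-y^6}^{y^6}\frac{|Z_k(\kappa+i\tau)|+k^{1-2\kappa}}{1+|\tau|}\,d\tau\ll\frac{y^{1+\ep}}k\bigg(\frac{k^A}y\bigg)^{1-\kappa}.
\]
Since $q\le y^{1/A-2\eta}$, this is $O(y^{1-\delta}/k)$ when $k=mq$ with $m\le y^\eta$. For larger $m$ we use $\pi(y;mq,1)\le y/(mq)$. The number of ordered pairs of primes $p_1,p_2\le y$ with $\gcd(p_1-1,p_2-1)=q$ is therefore
\[
\sum_{m\ge1}\mu(m)\pi(y;mq,1)^2=\frac{\li(y)^2}{\phi(q)^2}\prod_{p\mid q}\bigg(1-\frac1{p^2}\bigg)\prod_{p\nmid q}\bigg(1-\frac1{(p-1)^2}\bigg)+O\bigg(\frac{y^{2-\delta}}{q^2}\bigg).
\]
As $q$ is even, this is $\gg x/(q\log x)^2$. At most one of the pairs has $p_1=p_2$. For all the others, $p_1p_2\le x$ and $\lambda_1(p_1p_2)=q$ by~\eqref{gcd}.
\end{proof}

\section{Counting $n$ with $\lambda_1(n)\ne2$}\label{T sec}

Apart from $O(1)$ exceptions, the integers $n$ for which $M_n$ is cyclic and $\lambda_1(n)\ne2$ are the odd prime powers and their doubles. For noncyclic groups, write $\lambda_1(n)=2k$ and note that $-\sum_{m\mid k,\,m\ge2}\mu(m)$ is the indicator function of $k>1$. Hence
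\begin{equation}\label{T identity}
T(x)=\pi(x)+\pi(x/2)-\sum_{m\ge2}\mu(m)\tD_{2m}(x)+O(\sqrt x).
\end{equation}
Since $\int_\alpha^1y^\sigma\sigma^{-1}\,d\sigma=\int_{y^\alpha}^ydt/\log t$, we also have, for fixed $\frac34\le\alpha<1$,
\begin{equation}\label{li identity}
\li(x)+\li(x/2)=\int_\alpha^1h(\sigma)x^\sigma\,d\sigma+O(x^\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{expansion theorem}]
The prime number theorem, \eqref{li identity}, and repeated integration by parts give
\[
\pi(x)+\pi(x/2)=\sum_{j=0}^{N-1}\frac{h_jx}{(\log x)^{j+1}}+O\bigg(\frac x{(\log x)^{N+1}}\bigg).
\]
By Proposition~\ref{D classical prop}, we may replace each $\tD_k(x)$ in~\eqref{Mobius} and~\eqref{T identity} with $X_{k,N}(x)$, at a total cost of $O(x/(\log x)^{N+1/2})$. For given $x$ and~$j$, Proposition~\ref{Taylor prop} shows that $H_{q,j}(\log x)^z-zh_j\ll_xq^{-5/4}$, so we can sum~\eqref{X def} over the moduli separately for each~$j$. By Lemma~\ref{W lemma}, the terms $zh_j$ sum to zero in~\eqref{Mobius}, while in~\eqref{T identity} they cancel the expansion of $\pi(x)+\pi(x/2)$. This proves~\eqref{T expansion} and~\eqref{E expansion}, together with the convergence of the series.

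For~\eqref{second term}, take $N=1$. The squarefree $m\ge2$ with $\phi(2m)<6$ are $2$, $3$, $5$, and~$6$, and these give the two displayed terms. When $z\le\frac16$, convexity gives $(\log x)^z-1\le6z(\log x)^{1/6}$, and hence
\[
H_{q,0}(\log x)^z=zh_0+O\big(q^{-5/4}(\log x)^{1/6}\big).
\]
Since $\sum\mu(m)/\phi(2m)$ converges, the remaining $m$ contribute $O(x/(\log x)^{5/6})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T theorem}]
As $\zeta(s)\ne0$ for $\sigma>\theta$, we have $\pi(y)=\li(y)+O(y^{\theta+\ep})$. Inserting this estimate, \eqref{li identity}, and~\eqref{D average} into~\eqref{T identity}, we obtain
\[
T(x)=\int_\theta^1\bigg(h(\sigma)-\sum_{m\ge2}\mu(m)w_{2m}(\sigma)\bigg)x^\sigma\,d\sigma+O(x^{\theta+\ep}).
\]
The expression in parentheses is $W(\sigma)$, by Lemma~\ref{W lemma}.
\end{proof}

\appendix
\section{A converse theorem}

We prove Theorem~\ref{converse theorem}. Assume~\eqref{converse hypothesis}, and let $e_q(x)$ be the expression inside the absolute values there. Lemmas~\ref{w lemma} and~\ref{W lemma} show that $\int_\theta^1|W_q|\ll q^{-7/6}$ and, by an absolutely convergent M\"obius inversion, that $\sum_mW_{mq}=w_q$. Hence $\Delta_q=\sum_me_{mq}$. For $q\le x^{20}$ we have $d(q)\ll x^\ep$, and for larger $q$ we have $e_q(x)\ll xq^{-7/6}$. Therefore
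\begin{equation}\label{Delta sum}
\sum_q|\Delta_q(x)|\le\sum_qd(q)|e_q(x)|\ll x^{\theta+\ep}
\end{equation}
for $x\ge4$; the left side is also bounded for $1\le x\le4$, by Lemma~\ref{w lemma}. Taking Mellin transforms, we find for $\sigma>1$ that
\begin{equation}\label{Mellin}
h(s)R_q(s)=\int_\theta^1\frac{w_q(u)}{s-u}\,du+\int_1^\infty\frac{\Delta_q(x)}{x^{s+1}}\,dx.
\end{equation}
The last integral is analytic for $\sigma>\theta$, where $h(s)\ne0$. Thus $R_q$ continues analytically to $\Omega=\{\sigma>\theta\}\setminus(\theta,1]$.

\subsection{The zero-free half-plane}

By Lemma~\ref{Euler lemma}, each of $\ell_q'$ and $P_q'$ differs from $zL_q'/L_q$ by a function analytic for $\sigma>\frac12$, and so each is meromorphic there. Differentiating $R_q=F_q-1-P_q$ gives
\[
F_q=(R_q'+P_q')/\ell_q'.
\]
Hence $F_q$, and with it $P_q=F_q-1-R_q$, continues meromorphically to~$\Omega$. All residues of $P_q'$ in $\Omega$ must then vanish. But a zero of $L_q$ of order $\nu$ produces the residue~$z\nu$, so $L_q$ has no zeros in~$\Omega$.

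Suppose that $L_q$ has a zero in $(\theta,1)$, and let $\beta$ be the largest one, of order $\nu\ge1$. For $\sigma$ slightly less than~$\beta$, the functions $\ell_q$ and $P_q$ have imaginary part $\pm\pi z(1-\nu)$ at $\sigma\mp i0$. On the other hand, $w_q$ is continuous on $(\theta,1)$, so~\eqref{Mellin} shows that $hR_q$ jumps by $2\pi iw_q(\sigma)$ from the upper edge of the cut to the lower. Comparing the two descriptions of the jump,
\[
\frac{\sin(\pi z(1-\nu))}\pi f_q(\sigma)-z(1-\nu)=\frac{\sin\pi z}\pi f_q(\sigma)-z.
\]
As $\sigma\to\beta$ we have $f_q(\sigma)\to0$, which forces $\nu=0$, a contradiction. Every Dirichlet $L$-function is a factor of some~$L_q$, up to Euler factors that do not vanish for $\sigma>0$. Therefore $\Theta\le\theta$.

\subsection{Primes congruent to $1$ to large moduli}

Fix $\kappa\in(\theta,1)$ with $\lambda<2-2\kappa$, and put
\[
\omega_q=q^{-2\kappa}+\|w_q\|_\theta+\int_1^\infty\frac{|\Delta_q(x)|}{x^{\kappa+1}}\,dx.
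\]
Then $\sum_q\omega_q<\infty$ by Lemma~\ref{w lemma} and~\eqref{Delta sum}. For $\kappa\le\sigma\le2$ and $\tau\ne0$, equations~\eqref{Mellin} and~\eqref{R bound} give
\[
e^{\ell_q(s)}-1-\ell_q(s)\ll\omega_q\big(|\tau|+|\tau|^{-1}\big).
\]
We have $|e^w-1-w|\ge|w|^2/4$ for $|w|\le1$. Also $|\ell_q(2+i\tau)|<1$, so if $|\ell_q(\kappa+i\tau)|>1$ then $|\ell_q|=1$ at some point between $\kappa+i\tau$ and $2+i\tau$. In either case,
\[
\min\{1,|\ell_q(\kappa+i\tau)|\}^2\ll\omega_q\big(|\tau|+|\tau|^{-1}\big).
\]
Since we now know that $\kappa>\Theta$, the bound~\eqref{Littlewood} is available, and it gives $\ell_q(\kappa+i\tau)\ll\log(q(|\tau|+2))$. Moreover $\Pi_q-\ell_q\ll q^{-\kappa}\le\omega_q^{1/2}$ on this line, by~\eqref{differences}. Consequently
\[
\Pi_q(\kappa+i\tau)\ll\omega_q^{1/2}\big(|\tau|+|\tau|^{-1}\big)^{1/2}\log(q(|\tau|+2)).
\]

Apply Lemma~\ref{contour lemma} to $\Pi_q(s)/s^2$ and let $U\to\infty$; the horizontal integrals tend to zero by~\eqref{Littlewood}. We obtain
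\[
\int_1^y\pi(t;q,1)\frac{dt}t=z\int_\kappa^1\frac{y^\sigma}{\sigma^2}\,d\sigma+O\big(y^\kappa\omega_q^{1/2}\log q\big).
\]
Let $0<\xi\le1$. Comparing this formula at $y$ and at $ye^{\pm\xi}$, and using the monotonicity of $\pi(t;q,1)$, we find that
\[
\pi(y;q,1)-z\li(y)\ll z(\xi y+y^\kappa)+\xi^{-1}y^\kappa\omega_q^{1/2}\log q.
\]
By the Cauchy--Schwarz inequality, the sum of the right side over $q\le2y^\lambda$ is
\[
\ll\big(\xi y+\xi^{-1}y^{\kappa+\lambda/2}\big)\log y.
\]
Since $\kappa+\lambda/2<1$, this is $O(y^{1-\delta})$ when $\xi$ is a suitable small negative power of~$y$. That accounts for the even $k\ge4$ in~\eqref{level}. An odd $k\ge3$ gives the same term as $q=2k$, and the terms $k=1,2$ are $O(y^\kappa)$ because $\Theta<\kappa$. The proof of Theorem~\ref{converse theorem} is complete. \qed

\end{document}
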